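\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\defining}[1]{\textbf{#1}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ev}{ev}

\title{Nearly minimal power sum decompositions of monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The points of a minimal power sum decomposition of a monomial are known to form a complete intersection.
We find, for every monomial, the exact number of extra summands needed for this conclusion to fail.
We then prove that it remains true for all but a few of the points in a much larger range, whose size we determine up to a factor at most linear in the degree.
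We also list the lengths of all irredundant decompositions of $x^ky^kz^k$.
\end{abstract}

\maketitle

\section{Introduction}

A \defining{decomposition} of length $r$ of a form $F\in\C[x_0,\dots,x_n]$ of degree $d$ is an identity $F=\ell_1^d+\dots+\ell_r^d$ with nonzero, pairwise nonproportional linear forms $\ell_j$ in the same variables.
Its \defining{points} are the $[\ell_j]\in\PP^n$.
It is \defining{irredundant} if the $\ell_j^d$ are linearly independent.
The shortest decompositions are called \defining{Waring decompositions}, and their length is the rank $R(F)$.
The \defining{excess} of a decomposition is $e=r-R(F)$.

In this paper
\[
 F=x_0^{d_0}\dotsm x_n^{d_n},\qquad n\ge1,\qquad 0<d_0\le\dots\le d_n,\qquad d=d_0+\dots+d_n .
\]
Carlini, Catalisano, and Geramita \cite{CCG} showed that its rank is $R=(d_1+1)\dotsm(d_n+1)$.
For instance, Fischer's formula \cite{Fis}
\[
 x_0\dotsm x_n=\frac1{2^n(n+1)!}\sum_{p\in\{\pm1\}^n}p_1\dotsm p_n\,(x_0+p_1x_1+\dots+p_nx_n)^{n+1}
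\]
is a Waring decomposition.
Call a complete intersection in $\PP^n$ \defining{admissible} if it is defined by forms
\[
 \alpha_i^{d_i+1}-\phi_i\,\alpha_0^{d_0+1},\qquad \deg\phi_i=d_i-d_0,\qquad i=1,\dots,n.
\]
Such a scheme has length $R$ and does not meet $\{\alpha_0=0\}$.
Buczy\'nska, Buczy\'nski, and Teitler \cite[Theorem~1]{BBT} proved that the points of any Waring decomposition of $F$ form an admissible complete intersection.
We ask what remains of their theorem when the excess is positive.

Minimal decompositions have been studied further in \cite{CCO} and, for other forms with complete intersection annihilators, in \cite{BCMS,BS}.
The closest result we know on positive excess is due to Chiantini, Gesmundo, and Marziali \cite[Theorem~1.2]{CGM}: for $k\ge2$, the monomial $x^ky^kz^k$ has no irredundant decomposition of excess $1$.
Our first theorem determines the whole gap above the rank, for every monomial.

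\begin{thm}\label{thm:gap}
If a decomposition of $F$ has excess $e<\max(1,d-2d_n)$, then $e=0$ and its points form an admissible complete intersection.
There is an irredundant decomposition of $F$ of excess exactly $\max(1,d-2d_n)$.
\end{thm}

Our main result is that far beyond this gap a complete intersection still accounts for almost all of the points.
When $d>2d_n$, put
\[
 \gamma=\min\bigl\{(u_1+1)\dotsm(u_{n-1}+1)\ :\ u_i\in\{0,\dots,d_i\},\ \ u_1+\dots+u_{n-1}=d-2d_n-1\bigr\}.
\]
For bounded exponents, $\gamma$ grows exponentially with $n$.

\begin{thm}\label{thm:stability}
Suppose $d>2d_n$.
\begin{enumerate}[\upshape(i)]
\item For every decomposition of $F$ of excess $e\le \frac{d_1}{6d}\gamma$, exactly one admissible complete intersection $Z$ contains at least
\[
 R-\frac{d_n+1}{d_1+1}\,e
\]
of its points. If $Z$ is reduced, then the decomposition shares at least this many summands with the Waring decomposition supported on $Z$.
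\item There is an irredundant decomposition of excess $e=\gamma$ for which no such $Z$ exists.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:equal}
Let $F=(x_0\dotsm x_n)^k$ with $n\ge2$. A decomposition of excess
\[
 e\le\frac{k(k+1)^{n-2}}{6(n+1)}
\]
contains all but at most $e$ of the summands of some Waring decomposition.
\end{cor}

Thus a formula for $x_0\dotsm x_n$ with $2^n+e$ terms, where $e\le 2^n/(24(n+1))$, contains $2^n-e$ terms of Fischer's formula after scaling the variables.
The two parts of Theorem~\ref{thm:stability} differ by the factor $6d/d_1$, which is $6(n+1)$ for equal exponents.
We do not know whether it can be replaced by an absolute constant.

For ternary monomials whose exponents satisfy the strict triangle inequality, there are no further gaps.

\begin{thm}\label{thm:ternary}
Let $n=2$ and $d_2<d_0+d_1$. Then $F$ has an irredundant decomposition of length $r$ if and only if
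\[
 r=R\qquad\text{or}\qquad R+d_0+d_1-d_2\le r\le\binom{d+2}{2}.
\]
\end{thm}

The rank of $(x_0\dotsm x_n)^k+\ell^d$ is computed in \cite{CGM} when $n\le2$, and for all $n$ when $\ell$ involves every variable. Theorem~\ref{thm:gap} settles the remaining cases.

\begin{cor}\label{cor:binomial}
If $(n-1)k\ge2$ and the linear form $\ell\ne0$ omits a variable, then $(x_0\dotsm x_n)^k+\ell^{(n+1)k}$ has rank $(k+1)^n+1$.
\end{cor}

To prove Theorem~\ref{thm:stability} we find the equations of $Z$ one coefficient at a time.
The mechanism comes from the decoding of algebraic codes: we use Sakata's delta sets \cite{Sak} and the majority voting of Feng and Rao \cite{FR}.
In decoding, the error set is assumed to be small. Here that is what must be proved, and we obtain it from an isoperimetric inequality and a correlation inequality.

\subsection*{Notation}

Write $a_i=d_i+1$, $\bd=(d_1,\dots,d_n)$, and $D=d-d_0$.
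For $u\in\N^n$ let $|u|=\sum u_i$, let $[0,u]$ be the set of $v\in\N^n$ with $v\le u$ coordinatewise, and let $\pi(u)=\prod(u_i+1)$ be its size.
Put $B=[0,\bd]$, so $|B|=R$.
A \emph{down-set} is a subset of $\N^n$ that contains $[0,u]$ whenever it contains $u$.

The ring $S=\C[\alpha_0,\dots,\alpha_n]$ acts on forms by $\alpha_i=\partial/\partial x_i$, and $G^\perp$ denotes the annihilator of a form $G$.
By the apolarity lemma \cite[Lemma~1.15]{IK}, $G$ is a linear combination of the powers corresponding to a finite set $Y\subset\PP^n$ exactly when $G^\perp$ contains the ideal of $Y$.

Let $P=\C[t_1,\dots,t_n]$, where $t_i=\alpha_i/\alpha_0$, and fix a monomial order $\prec$ refining the degree.
For a linear functional $\lambda$ on $P$ and $g\in P$, define $(g\lambda)(f)=\lambda(gf)$ and $\Ann\lambda=\{g:g\lambda=0\}$.
Let $\Delta(\lambda)$ be the down-set of exponents of standard monomials of the ideal $\Ann\lambda$.
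If $\lambda$ is a combination, with nonzero coefficients, of the evaluations at the points of a finite set $Y\subset\C^n$, then $\Ann\lambda$ is the ideal of $Y$ and $|\Delta(\lambda)|=|Y|$.

A functional $\lambda$ represents the form $\lambda\bigl((x_0+t_1x_1+\dots+t_nx_n)^d\bigr)$.
We multiply $F$ by $d!/(d_0!\dotsm d_n!)$, which affects none of our statements. Then $\lambda$ represents $F$ exactly when it satisfies, with $s=d$, the condition
\[
 \lambda(t^{\bd})=1,\qquad \lambda(t^u)=0\quad\text{for all $u\ne\bd$ with $|u|\le s$.} \tag{$M_s$}
\]

Given a decomposition of $F$ with point set $X$, let $X_\infty=X\cap\{\alpha_0=0\}$ and $X'=X\setminus X_\infty\subset\C^n$.
Write the summand at $p\in X'$ as $c_p(x_0+p_1x_1+\dots+p_nx_n)^d$, and put $\mu=\sum_{p\in X'}c_p\ev_p$.
The other summands do not involve $x_0$. So $\mu$ satisfies $(M_{d'})$, where $d'=d$ if $X_\infty=\emptyset$ and $d'=d-1$ otherwise. In both cases $d'\ge D$.

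\section{Explicit decompositions}\label{sec:explicit}

Here we construct the decomposition required in Theorem~\ref{thm:gap}, using two standard lemmas.

\begin{lem}\label{lem:residue}
Let $\bm\in\N^n$, and let $I\subset P$ be generated by $t_i^{m_i+1}-\phi_i$ for $1\le i\le n$, where $\deg\phi_i\le m_i-d_0$.
Let $\rho(f)$ be the coefficient of $t^{\bm}$ in the normal form of $f$ modulo $I$.
Then $\Ann\rho=I$, and $\rho(t^u)=0$ for all $u\ne\bm$ with $|u|\le|\bm|+d_0$.
\end{lem}

\begin{proof}
The generators are a Gr\"obner basis, with standard exponents $[0,\bm]$.
If $u\notin[0,\bm]$, the normal form of $t^u$ has degree at most $|u|-d_0-1$. This gives the second claim.
It follows that a nonzero normal form $f$ with leading exponent $v$ has $\rho(ft^{\bm-v})\ne0$, which gives the first.
\end{proof}

Taking $\bm=\bd$, each admissible complete intersection $Z$ carries a functional $\mu_Z$ that represents $F$ and whose annihilator is the affine ideal of $Z$.
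If $Z$ is reduced, this is a Waring decomposition.
For the \emph{grid} $t_1^{a_1}=\dots=t_n^{a_n}=1$ it is $R^{-1}\sum_p p_1\dotsm p_n\ev_p$, the formula of \cite[\S2]{BBT}.

The second lemma is a version of Sylvester's theorem on binary forms.

\begin{lem}\label{lem:sylvester}
Let $\lambda\ne0$ be a functional on the polynomials of degree at most $\delta$ in one variable $t$, and let $m$ be least with $\lambda(t^m)\ne0$.
If
\[
 \delta+1-\min(m,\delta-m)\le r\le\delta+1,
\]
then $\lambda$ is a combination, with nonzero coefficients, of evaluations at $r$ distinct points of $\C$.
The combination can be chosen so that its value on $t^{\delta+1}$ avoids a given number.
\end{lem}

\begin{proof}
The annihilator $I$ of the corresponding binary form has two coprime generators, of degrees $r_1\le r_2$ with $r_1+r_2=\delta+2$; see \cite[\S1.3]{IK}.
A nonzero $f$ of degree at most $m$ has $\lambda(ft^{m-\deg f})\neq0$. Hence $r_1>\min(m,\delta-m)$, and $r\ge r_2$.
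So $I_r$ has no base points, $\dim I_r=2r-\delta$, and $\dim I_{r-1}=2r-\delta-2$.
A general element of $I_r$ therefore has $r$ distinct finite roots and is not a multiple of an element of $I_{r-1}$. Its roots are the required points.

For a given extension of $\lambda$ to degree $\delta+1$, the annihilator $I'\subset I$ is generated in degrees at most $r_2+1$. Thus $\dim I'_r=2r-\delta-1$, and a general element of $I_r$ is not in $I'$.
\end{proof}

\begin{prop}\label{prop:line}
$F$ has an irredundant decomposition of excess $\max(1,d-2d_n)$.
\end{prop}

\begin{proof}
The line $t_1=\dots=t_{n-1}=1$ contains $a_n$ points of the grid.
Their contribution to the grid functional satisfies the hypothesis of Lemma~\ref{lem:sylvester} with $\delta=d$ and $m=d_n$.
So they can be replaced by $a_n+\max(1,d-2d_n)$ points of the same line.

The Lagrange polynomial of a grid point off the line has degree $D\le d$, and it vanishes on the line and at all other grid points.
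Hence a linear relation among the new summands involves only points of the line. There are at most $d+1$ of those, so the relation is trivial.
\end{proof}

\section{Standard monomials}

We count points by counting standard monomials, starting from the following observation.

\begin{lem}\label{lem:first}
If $w$ is the $\prec$-least exponent with $\lambda(t^w)\ne0$, then $[0,w]\subset\Delta(\lambda)$.
\end{lem}

\begin{proof}
A polynomial $f$ with leading exponent $u\le w$ has $\lambda(ft^{w-u})\ne0$.
\end{proof}

For a decomposition of $F$ this gives $B\subset\Delta(\mu)$, so $e':=|X'|-R$ satisfies $0\le e'\le e$.
For any $g\in P$ we have $\Delta(g\mu)\subset\Delta(\mu)$. Therefore
\begin{equation}\label{eq:count}
 |\Delta(g\mu)|=\#\{p\in X':g(p)\ne0\},\qquad |\Delta(g\mu)\setminus B|\le e'.
\end{equation}

Next we show that a small down-set in $B$ has small average degree.
For an integer $0\le s\le D$, let $u(s)\in B$ be the vector of degree $s$ obtained by making $u_n$ as large as possible, then $u_{n-1}$, and so on. Put $\Gamma(s)=\pi(u(s))$.

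\begin{lem}\label{lem:iso}
Let $\Delta\subset B$ be a down-set.
\begin{enumerate}[\upshape(i)]
\item If $|\Delta|\le\Gamma(s)$, then $\sum_{u\in\Delta}(s-2|u|)\ge0$.
\item If $w\in B$ and $|w|\ge s$, then $\pi(w)\ge\Gamma(s)$.
\item If $s\ge d_1$ and $|\Delta|\le\Gamma(s)/2$, then $\sum_{u\in\Delta}(s-2|u|)\ge\min\bigl(d_1|\Delta|,\Gamma(s)/3\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
Join two elements of $B$ if they differ in exactly one coordinate.
Lindsey's theorem \cite{Lin} (see also \cite{Cle}) says that, since $a_1\le\dots\le a_n$, an initial segment of the lexicographic order, with the last coordinate varying fastest, spans the most edges among subsets of $B$ of its size.
A down-set $\Delta$ spans $\sum_{u\in\Delta}|u|$ edges.
So in (i) we may take $\Delta$ to be an initial segment, and then it is a down-set inside $[0,u(s)]$.
It meets each line parallel to the $i$-th axis in an initial interval, so the mean of its $i$-th coordinate is at most $u(s)_i/2$.
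This proves (i), with strict inequality if $0<|\Delta|<\Gamma(s)$.
Applying the strict form to $[0,w]$ gives (ii).

For (iii) we first check that
\[
 \Gamma(s)\le(j+1)\,\Gamma(s-j)\qquad(0\le j\le d_1).
\]
This is clear if $u(s-j)$ and $u(s)$ differ in at most one coordinate.
Otherwise coordinate $i$ rises from $d_i-j'$ to $d_i$ and coordinate $i-1$ rises from $0$ to $j-j'$, for some $i$ and $j'$.
The ratio is then $a_i(j+1-j')/(a_i-j')$, which is at most $j+1$ because $a_i\ge j+1$.

We may assume $\Delta\ne\emptyset$. Put $q=\lfloor\Gamma(s)/|\Delta|\rfloor\ge2$ and $j=\min(d_1,q-1)$.
Then $|\Delta|\le\Gamma(s-j)$, so by (i) the sum in (iii) is at least $j|\Delta|$.
Finally $(q-1)|\Delta|\ge\frac{q-1}{q+1}\Gamma(s)\ge\Gamma(s)/3$.
\end{proof}

When $d>2d_n$ we put
\[
 b=d-d_n-1,\qquad \Gamma=\Gamma(b).
\]
As $b\ge d_n$, the last coordinate of $u(b)$ is $d_n$. So Lemma~\ref{lem:iso}(ii) gives $\Gamma=a_n\gamma$.
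Also $\gamma\ge d-2d_n$, because $\prod(u_i+1)\ge1+\sum u_i$.

The last tool is the bound of Ranestad and Schreyer \cite{RS}, in the following form.

\begin{lem}\label{lem:RS}
Let $G$ be a linear combination of the powers corresponding to a finite set $Y\subset\PP^n$.
If $G^\perp$ contains a form of degree $a_n$ that vanishes at no point of $Y$, then $\dim S/G^\perp\le a_n|Y|$.
\end{lem}

\begin{proof}
That form and the ideal of $Y$ generate an ideal of colength $a_n|Y|$ contained in $G^\perp$.
\end{proof}

\section{Complete intersections}

Fix a decomposition of $F$. We look for equations of the shape
\begin{equation}\label{eq:trial}
 g_i=t_i^{a_i}+\sum_{w\in B,\ |w|\ge d'-d_i}c_{i,w}\,t^{\bd-w},\qquad i=1,\dots,n.
\end{equation}
The terms in the sum have degree at most $d_i-d_0+d-d'<a_i$, so the $g_i$ define a subscheme of $\C^n$ of length $R$.
Condition $(M_{d'})$ has two consequences.
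\begin{enumerate}[(a)]
\item For any choice of coefficients, $g_i\mu$ vanishes in degrees less than $d'-d_i$.
\item Adding $c$ to $c_{i,w}$ adds $c$ to $(g_i\mu)(t^w)$ and does not change $(g_i\mu)(t^v)$ for $v\prec w$.
\end{enumerate}
If $X_\infty=\emptyset$, the scheme defined by the $g_i$ is admissible. The next lemma deals with points at infinity.

\begin{lem}\label{lem:infinity}
Let $d>2d_n$. If the subscheme of $\C^n$ defined by $g_1,\dots,g_n$ misses fewer than $\gamma$ points of $X$, then it is an admissible complete intersection.
\end{lem}

\begin{proof}
The homogenization of $g_i$ is $G_i=\alpha_i^{a_i}+\psi_i\alpha_0^{d_0}-\phi_i\alpha_0^{a_0}$, where $\psi_i\in\C[\alpha_1,\dots,\alpha_n]$ has all its exponents in $B$.
Suppose $\psi_i\ne0$.
Then $H=G_iF$ is a nonzero form in $x_1,\dots,x_n$ of degree $d-a_i\ge b$, with all its exponents in $B$.
If $w$ is its leading exponent, the derivatives $\alpha^uH$ with $u\le w$ have distinct leading exponents.
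Hence $\dim S/H^\perp\ge\pi(w)\ge a_n\gamma$.

On the other hand, $H$ is a combination of powers at the points of $X$ where $G_i\ne0$, and there are fewer than $\gamma$ of these.
Since $H^\perp$ contains $\alpha_0^{a_n},\dots,\alpha_n^{a_n}$, this contradicts Lemma~\ref{lem:RS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The second statement is Proposition~\ref{prop:line}.
For the first, use (a) and (b) to choose the $c_{i,w}$, in increasing order of $w$, so that $(g_i\mu)(t^w)=0$ for all $w\in B$.

Suppose $g_i\mu\ne0$, and let $w$ be the least exponent with $(g_i\mu)(t^w)\ne0$.
Then $|w|\ge d'-d_n$, and $w_j\ge a_j$ for some $j$.
A maximal chain of monomials from $t_j^{a_j}$ to $t^w$ under divisibility has $|w|-d_j$ elements, all with exponents in $[0,w]\setminus B$.
By Lemma~\ref{lem:first} and \eqref{eq:count}, $e'\ge\max(1,d'-2d_n)$.
Since $e\ge e'+d-d'$, this contradicts the hypothesis.

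So all $g_i$ vanish on $X'$. As $|X'|\ge R$, the set $X'$ is the scheme they define.
It remains to exclude $X_\infty\ne\emptyset$. In that case $1\le|X_\infty|=e<d-2d_n\le\gamma$.
By Lemma~\ref{lem:infinity} the homogenizations $G_i$ define an admissible complete intersection, so $G_iF=0$. That is,
\[
 \sum_{[\ell_j]\in X_\infty}G_i(\ell_j)\,\ell_j^{d-a_i}=0 .
\]
These powers are linearly independent, since there are at most $d-a_i+1$ of them.
Hence all $G_i$ vanish on $X_\infty$. But an admissible complete intersection has no point with $\alpha_0=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:binomial}]
Let $F=(x_0\dotsm x_n)^k$, and suppose $F+\ell^d$ has rank at most $R$.
Subtracting $\ell^d$ and merging proportional terms gives a decomposition of $F$ of excess at most $1$.
By Theorem~\ref{thm:gap} its points form a reduced admissible complete intersection. The $\phi_i$ are then nonzero constants, so no point has a zero coordinate.
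Thus the term at $[\ell]$ has cancelled, and the length is at most $R-1$, which is impossible.
\end{proof}

\section{Stability}

In this section $d>2d_n$. Fix a decomposition with $e\le d_1\gamma/(6d)$, and put $L=de'/d_1$. Then
\begin{equation}\label{eq:L}
 2e'\le L\le\gamma/6 .
\end{equation}

\begin{prop}\label{prop:vote}
The coefficients in \eqref{eq:trial} can be chosen so that all but at most $L$ points of $X'$ are common zeros of $g_1,\dots,g_n$.
\end{prop}

By \eqref{eq:count}, we must keep $\Delta(g_i\mu)$ small.
We build this set in stages and show that it can neither take an intermediate size nor jump from small to large. This takes three lemmas.

Let $\lambda$ be a functional on $P$ and $w\in\N^n$.
A \emph{witness} for $u\in\N^n$ at stage $w$ is a polynomial $f$ with leading term $t^u$ such that $\lambda(ft^v)=0$ whenever $u+v\prec w$.
Let $\Delta_w$ be the set of $u$ that have no witness at stage $w$, and let
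\[
 C_w=\{u\in[0,w]\ :\ u\notin\Delta_w,\ \ w-u\notin\Delta_w\}.
\]
The witnesses and these two sets depend only on the values $\lambda(t^v)$ with $v\prec w$.
The \emph{vote} of $u\in C_w$ is $\kappa(u)=\lambda(ft^{w-u})$, where $f$ is a witness for $u$.
Write $w^+$ for the successor of $w$ under $\prec$.
The first lemma collects the facts underlying \cite{Sak,FR}; we include a proof.

\begin{lem}\label{lem:sakata}
With this notation:
\begin{enumerate}[\upshape(i)]
\item The $\Delta_w$ are increasing down-sets, with $\Delta_0=\emptyset$ and with union $\Delta(\lambda)$.
\item The vote does not depend on the witness. It satisfies $\kappa(u)=\kappa(w-u)$, and $\kappa(u)=\kappa(u')$ whenever $u\le u'$ both lie in $C_w$.
\item $\Delta_{w^+}=\Delta_w\cup\{u\in C_w:\kappa(u)\ne0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $f$ is a witness for $u$ and $u\le u'$, then $t^{u'-u}f$ is a witness for $u'$. This shows that $\Delta_w$ is a down-set.
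The witnesses for $u$ at successive stages form a decreasing chain of finite-dimensional affine spaces. If none is empty, they have a common element, and it lies in $\Ann\lambda$. Conversely, a monic element of $\Ann\lambda$ is a witness at all stages. This proves (i).

If $f$ and $f'$ are witnesses for $u$ and $w-u$, then $\lambda(ft^{w-u})=\lambda(ff')=\lambda(t^uf')$.
Together with the first sentence of the proof, this gives (ii).

For (iii), let $u$ have a witness $f$ at stage $w$.
Passing to $w^+$ imposes a new condition only if $u\le w$, namely $\lambda(ft^v)=0$ for $v=w-u$.
If $v\notin\Delta_w$, this condition is $\kappa(u)=0$.
Suppose $v\in\Delta_w$, and let $P_{\prec u}$ be the span of the monomials preceding $t^u$.
As $v$ has no witness, the restriction of $t^v\lambda$ to $P_{\prec u}$ is not a combination of the restrictions of the $t^{v'}\lambda$ with $v'\prec v$.
So some $h\in P_{\prec u}$ has $\lambda(ht^v)=1$ and $\lambda(ht^{v'})=0$ for all $v'\prec v$.
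Then $f-\lambda(ft^v)h$ is a witness for $u$ at stage $w^+$.
\end{proof}

The second lemma limits how far the votes can disagree. Its proof follows Seymour's argument for incomparable families of sets \cite{Sey}.

\begin{lem}\label{lem:majority}
If $C_w=U\sqcup V$ and $\kappa(U)\cap\kappa(V)=\emptyset$, then $|U|\,|V|\le|\Delta_w|^2$.
\end{lem}

\begin{proof}
Put $A=\Delta_w\cap[0,w]$.
If $u'\le u\in U$ and $u'\notin A$, then $u'\in C_w$ and $\kappa(u')=\kappa(u)$, so $u'\in U$.
Thus $A\cup U$ is a down-set, and so is $A\cup V$.
By the FKG inequality \cite{FKG}, any two down-sets $E,E'\subset[0,w]$ satisfy $|E|\,|E'|\le\pi(w)\,|E\cap E'|$.
Since $\pi(w)\le2|A|+|U|+|V|$, we get
\[
 (|A|+|U|)(|A|+|V|)\le|A|\,(2|A|+|U|+|V|),
\]
that is, $|U|\,|V|\le|A|^2$.
\end{proof}

The third lemma excludes intermediate sizes.

\begin{lem}\label{lem:barrier}
Let $g\in P$, and suppose $\lambda=g\mu$ vanishes in degrees less than $b$.
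Let $\Delta$ be $\Delta(\lambda)$ or one of the sets $\Delta_w$.
If $|\Delta\cap B|\le\Gamma/2$, then $|\Delta|\le L$.
\end{lem}

\begin{proof}
At a stage $v$ with $|v|<b$ all votes are zero, and nothing is added.
At any other stage $v$, the set that is added is invariant under $u\mapsto v-u$, by Lemma~\ref{lem:sakata}.
So $\Delta$ has an involution $u\mapsto u^*$ with $|u|+|u^*|\ge b$.
The orbits contained in $B$ contribute at most $0$ to $\sum_{u\in\Delta\cap B}(b-2|u|)$.
By \eqref{eq:count} there are at most $e'$ other terms, and each is at most $b$.
Lemma~\ref{lem:iso}(iii) now gives
\[
 \min\bigl(d_1|\Delta\cap B|,\ \Gamma/3\bigr)\le be' .
\]
But $be'\le d_1L<\Gamma/3$ by \eqref{eq:L}. Hence $|\Delta|\le be'/d_1+e'\le L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vote}]
Fix $i$ and let $\lambda=g_i\mu$. By (a), $\lambda$ vanishes in degrees less than $b$, whatever the coefficients are.
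We choose the $c_{i,w}$ in increasing order of $w$ and show inductively that $|\Delta_w|\le L$. By (b), later choices do not affect earlier stages.
Assume $|\Delta_w|\le L$. Since $3a_nL\le\Gamma/2$, Lemma~\ref{lem:barrier} reduces the inductive step to showing
\begin{equation}\label{eq:step}
 |\Delta_{w^+}\cap B|\le3a_nL .
\end{equation}
Nothing is added if $|w|<d'-d_i$, so suppose $|w|\ge d'-d_i$.

First let $w\in B$. We claim that all but at most $3L$ of the votes are equal.
This is trivial if $|C_w|\le3L$.
Otherwise some vote occurs more than $L$ times. For if not, a union $U$ of level sets of $\kappa$ would have $L<|U|\le2L$, and its complement would have more than $L$ elements, contrary to Lemma~\ref{lem:majority}.
By the same lemma, at most $L$ votes differ from this one. This proves the claim.
By (b), changing $c_{i,w}$ adds the same constant to every vote, so we can make all but $3L$ of them zero.
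Then $|\Delta_{w^+}|\le4L$, and \eqref{eq:step} holds.

Now let $w\notin B$, say $w_j\ge a_j$. Put $U=\Delta_{w^+}\setminus\Delta_w$ and $V=C_w\setminus U$.
If $|U|\le L$, then \eqref{eq:step} holds.
Otherwise $|V|\le L$ by Lemma~\ref{lem:majority}.
An element $u\in[0,w]\setminus\Delta_{w^+}$ lies in $V$ or has $w-u\in\Delta_w$, so there are at most $2L$ such elements.
By \eqref{eq:count}, it follows that $|[0,w]\setminus B|\le2L+e'$.
Changing the $j$-th coordinate to $a_j$ maps $[0,w]\cap B$ to $[0,w]\setminus B$, with fibers of size at most $a_j$.
Therefore
\[
 |\Delta_{w^+}\cap B|\le L+a_n(2L+e')\le3a_nL .
\]
This completes the induction, and gives $|\Delta(g_i\mu)|\le L$.

Finally, let $Y_i$ be the set of points of $X'$ where at least one of $g_1,\dots,g_i$ is nonzero.
If $|Y_{i-1}|\le L$, then $|Y_i|\le2L\le\Gamma/2$.
For a general linear combination $g$ of $g_1,\dots,g_i$ we have $|\Delta(g\mu)|=|Y_i|$, so Lemma~\ref{lem:barrier} gives $|Y_i|\le L$.
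By induction, $|Y_n|\le L$.
\end{proof}

Having found the complete intersection, we can improve the bound on the number of points that it misses.

\begin{proof}[Proof of Theorem~\ref{thm:stability}(i)]
Let $Z$ be defined by the polynomials of Proposition~\ref{prop:vote}, and let $Y=X\setminus Z$. Then
\[
 |Y|\le L+e-e'\le de/d_1\le\gamma/6,
\]
so $Z$ is admissible by Lemma~\ref{lem:infinity}.
Put
\[
 \nu=\mu_Z-\sum_{p\in X\cap Z}c_p\ev_p,\qquad z=|\Delta(\nu)| .
\]
The ideal of $Z$ annihilates $\nu$, so $\Delta(\nu)\subset B$.
A polynomial that annihilates $\nu$ and vanishes on $X\cap Z$ annihilates $\mu_Z$. Hence $|X\cap Z|\ge R-z$, that is, $|Y|\le z+e$.
If $Z$ is reduced, $z$ is the number of summands of $\mu_Z$ that are absent from the given decomposition.
So, apart from uniqueness, it suffices to prove $z\le a_ne/a_1$.

The form $G$ represented by $\nu$ is the sum of the summands at the points of $Y$.
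The ideal of $Z$ lies in $G^\perp$, and a general element of degree $a_n$ in it vanishes at no point of $Y$. So Lemma~\ref{lem:RS} applies.
The pairing $(f,f')\mapsto\nu(ff')$ is nondegenerate on the $z$-dimensional space $P/\Ann\nu$.
In that space the polynomials of degree at most $j$ span a subspace of dimension $h(j)=\#\{u\in\Delta(\nu):|u|\le j\}$.
The dimension of $(S/G^\perp)_j$ is the rank of the pairing between the subspaces for $j$ and $d-j$, so it is at least $h(j)+h(d-j)-z$.
Summing over $0\le j\le d$ gives
\begin{equation}\label{eq:RS}
 a_n|Y|\ge\dim S/G^\perp\ge\sum_{u\in\Delta(\nu)}(d+1-2|u|).
\end{equation}
By Lemma~\ref{lem:iso}(i) with $s=D$, the right side is at least $a_0z$. The left side is at most $\Gamma/6$, so $z\le\Gamma/2$.
As $d+1=b+a_n+1$, Lemma~\ref{lem:iso}(iii) turns \eqref{eq:RS} into
\[
 a_n|Y|\ge(a_n+1)z+\min(d_1z,\Gamma/3).
\]
Because $a_n|Y|\le\Gamma/6$, the minimum is $d_1z$. Thus $a_n(z+e)\ge(a_n+a_1)z$, as required.

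Suppose another admissible $Z'\ne Z$ also contains at least $R-a_ne/a_1$ points of $X$.
Some affine equation of $Z'$ has a nonzero normal form $\psi$ modulo the ideal of $Z$.
This $\psi$ vanishes on $Z\cap Z'$, and its leading exponent $v\in B$ has $|v|\le d_n-d_0$.
The least exponent at which $\psi\mu$ is nonzero is $\bd-v$, which has degree greater than $b$.
By Lemmas~\ref{lem:first} and~\ref{lem:iso}(ii), $\psi$ is nonzero at $\Gamma$ or more points of $X$.
But each of $Z$ and $Z'$ misses at most $e+a_ne/a_1\le de/d_1\le\gamma/6$ points, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}(ii)]
For $i<n$ choose a divisor $q_i(t_i)$ of $t_i^{a_i}-1$ of degree $d_i-u(b)_i$, and let $q$ be their product.
Then $\deg q=D-b=d_n-d_0+1$, and $q$ is nonzero at exactly $\gamma$ of the solutions of $t_1^{a_1}=\dots=t_{n-1}^{a_{n-1}}=1$ in $\C^{n-1}$.
For general $c\in\C$ the equations
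\[
 t_i^{a_i}=1\quad(i<n),\qquad t_n^{a_n+1}=t_n+cq
\]
define a reduced scheme $W$.
Apply Lemma~\ref{lem:residue} to it, with $\bm=(d_1,\dots,d_{n-1},d_n+1)$.
The functional $t_n\rho$ satisfies $(M_d)$, and its support $X=W\setminus\{t_n=0\}$ has $R+\gamma$ points.
This decomposition is irredundant, since every function on $W$ is given by a polynomial of degree at most $|\bm|\le d$.

Let $g=t_n^{a_n}-\phi$ be the last affine equation of an admissible $Z$.
On $W$ we have $t_ng=\psi$, where $\psi=t_n(1-\phi)+cq$ has degree at most $D-b$.
The polynomial $\psi$ does not vanish on all of $W$. Indeed, over a solution with $q\ne0$ it restricts to a nonzero polynomial in $t_n$ of degree at most $d_n$, while $W$ has $a_n+1$ points there.
Let $v$ be the leading exponent of the normal form of $\psi$, and put $w=\bm-v$.
By Lemma~\ref{lem:first} applied to $\psi\rho$, the function $t_ng$ is nonzero at $\pi(w)$ or more points of $W$.

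Now $|w|\ge b+1$, and lowering one coordinate of $w$ by $1$ (the last one, if $w_n=a_n$) gives an element of $B$.
So $\pi(w)>\Gamma=a_n\gamma$, and
\[
 |X\cap Z|<R+\gamma-a_n\gamma=R-d_n\gamma\le R-\frac{a_n}{a_1}\gamma. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equal}]
Here $\gamma=k(k+1)^{n-2}$ and $d/d_1=n+1$, and the $\phi_i$ defining $Z$ are constants.
If one of them were zero, $Z$ would have at most $R/2<R-e$ points. So $Z$ is reduced, and Theorem~\ref{thm:stability}(i) gives the claim.
\end{proof}

\section{Lengths of decompositions in three variables}

We finish by carrying out the construction of Section~\ref{sec:explicit} on several parallel lines at once.

\begin{proof}[Proof of Theorem~\ref{thm:ternary}]
Necessity follows from Theorem~\ref{thm:gap} and the linear independence of the summands. We construct the listed lengths.

Put $M=d_0+d_1+1$ and $\delta_j=d+1-j$, so that $\delta_j\ge d_2$ for $j\le M$.
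Fix $1\le m\le M$. Choose distinct $s_1,\dots,s_m\in\C$ such that the last $\min(m,a_1)$ of them are $a_1$-th roots of unity; we call the corresponding lines $t_1=s_j$ grid lines.
Let $\mu_j^0$ be the part of the grid functional on the line $t_1=s_j$, viewed as a functional on $\C[t_2]$.
On a grid line its first nonzero value is at $t_2^{d_2}$. On the other lines it is zero.

Replace each $\mu^0_j$ by $\mu_j=\mu_j^0+\nu_j$. Using the Newton interpolation basis in $t_1$, we see that the result represents $F$ if and only if
\begin{equation}\label{eq:triangular}
 \sum_{i=j}^m(s_i-s_1)\dotsm(s_i-s_{j-1})\,\nu_i(t_2^l)=0\qquad(1\le j\le m,\ \ 0\le l\le\delta_j).
\end{equation}
We choose $\mu_m,\dots,\mu_1$ in this order. At each step \eqref{eq:triangular} prescribes $\mu_j$ in degrees at most $\delta_j$, and it forces all $\nu_j$ to vanish in degrees at most $\delta_m$.
By Lemma~\ref{lem:sylvester} we may take $\nu_m(t_2^{\delta_m+1})\ne0$.
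The numbers $\nu_j(t_2^{\delta_m+1})$ then form a nonzero solution of an $(m-1)\times m$ Vandermonde system, so none of them is zero.
In particular every prescribed functional is nonzero.
Lemma~\ref{lem:sylvester} lets us use $\delta_j+1$ points on the $j$-th line. On a grid line we may lower this number by any amount up to $\min(d_2,\delta_j-d_2)$.

These decompositions are irredundant.
Indeed, if $m<a_1$, number the untouched grid lines $m+1,\dots,a_1$. Then the $j$-th line always has at most $\delta_j+1$ points.
In a linear relation, the part on the last line involved, say the $j$-th, vanishes in degrees at most $\delta_j$, as in \eqref{eq:triangular}. So that part is zero, and there is no nontrivial relation.

We have obtained all lengths from $N_m-\theta_m$ to $N_m$, where, with $y=\delta_m-d_2=M-m$,
\[
 N_m=\sum_{j=1}^m(\delta_j+1)+a_2\max(0,a_1-m),\qquad
 \theta_m=\sum_{i=0}^{\min(m,a_1)-1}\min(d_2,y+i).
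\]
The first of these intervals starts at $R+d-2d_2$.
For $2\le m\le a_1$ we have $y<2d_2$, so $N_m-N_{m-1}=y\le\theta_m$.
For $m>a_1$ we have $y<d_0$ and $N_m-N_{m-1}=y+d_2+1$, while
\[
 \theta_m\ge y+(1+\dots+d_1)\ge y+2d_1-1\ge y+d_2 .
\]
So the intervals cover all integers from $R+d-2d_2$ to $N_M$.

For the remaining lengths take $m=M$, with $\delta_j+1$ points on the $j$-th line for every $j$.
A form of degree at most $d$ vanishing at these points is divisible by the equations of all $M$ lines, by B\'ezout's theorem applied to each line in turn.
Applying this twice, a form of degree $d$ that is singular at all the points is divisible by the squares of these equations. Since $2M>d$, it is zero.
By apolarity, the map $(\ell_j)\mapsto\sum\ell_j^d$ therefore has surjective differential at our decomposition.

Complete its summands to a basis of the forms of degree $d$ by further $d$-th powers $H_1,H_2,\dots$ of linear forms.
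For $j\le\binom{d+2}2-N_M$ and small $\eta\ne0$, the form $F-\eta(H_1+\dots+H_j)$ is a sum of $N_M$ powers close to the original ones.
Adding back $\eta H_1,\dots,\eta H_j$ gives an irredundant decomposition of $F$ of length $N_M+j$.
\end{proof}

\end{document}
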